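\documentclass[10pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\tend}{t_{\mathrm{end}}}

\title{On the size of diffusion limited aggregation on the Boolean lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In diffusion limited aggregation on the Boolean lattice $\{0,1\}^n$, particles descend from the top vertex along random monotone paths and settle on a cluster grown from the bottom vertex, until the top vertex is itself occupied. Frieze and Pegden, who introduced the model, described the two ends of the final cluster and left its bulk open. We prove that the final cluster typically has
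\[
(1+o(1))\,\frac{\kappa}{\e}\sqrt{\frac2\pi}\;n^{1/6}\,2^n\exp\Big(-\frac{\kappa^2}{2}n^{1/3}\Big)
\]
vertices, where $\kappa=(3\log 2)^{1/3}$. We also estimate the occupation of every level and find an explicit transition in a window of $\kappa n^{2/3}$ levels around the middle one. Finally, we show that the isolated path which ends the process has length of order $\sqrt n$, with a Rayleigh limit law.
\end{abstract}

\maketitle

\noindent{\bf Keywords:} Diffusion limited aggregation, Boolean lattice, Depth-weighted tree, Cox process

\smallskip
\noindent{\bf MSC Subject Classifications:} Primary: 60C05, Secondary: 60K35, 82C24.

\section{Introduction}

Diffusion limited aggregation (DLA), proposed by Witten and Sander~\cite{WS81}, builds a cluster out of random walkers which arrive one at a time and stick where they first meet it. In simulations the cluster is sparse and consists of long arms. Rigorous results on $\mathbb Z^d$ are few: Kesten~\cite{Kes87,Kes90} bounded the length of the arms from above, and we refer to Dembo and Junge~\cite{DJ26} for recent work.

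This has motivated the study of DLA in other geometries, including trees~\cite{BPP97}, cylinders over rapidly mixing graphs~\cite{BY08} and the hyperbolic plane~\cite{Eld15}. In a second group of models the graph is finite and divided into levels, the walkers move from a source towards a sink, and the process stops when the cluster reaches the source. The basic statistic is then the finishing time, which Cooper and Frieze~\cite{CF} determined for several classes of layered graphs. We are concerned with the following model, which Frieze and Pegden~\cite{FP18} introduced in order to understand the effect of very high dimension.

\begin{definition}[DLA on the Boolean lattice]\label{def:DLA}
\emph{Level $k$} of $\{0,1\}^n$ consists of the $L_k=\binom nk$ vertices with exactly $k$ coordinates equal to $1$. Write $\mathbf 0$ and $\mathbf 1$ for the vertices on levels $0$ and $n$. Sets $\cC_0\subset\cC_1\subset\cdots$ of \emph{occupied} vertices are constructed as follows:
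\begin{itemize}
\item Initially, $\cC_0=\{\mathbf 0\}$.
\item If $\mathbf 1\notin\cC_t$, a particle follows a new, uniformly random, decreasing path from $\mathbf 1$ to $\mathbf 0$. It \emph{lands} on the vertex which precedes the first vertex of $\cC_t$ on this path. Adding that vertex to $\cC_t$ gives $\cC_{t+1}$.
\end{itemize}
The process stops at the first step $\tend$ at which $\mathbf 1$ is occupied. We write $N_k$ for the number of vertices of the final cluster on level $k$.
\end{definition}

The final cluster has $\tend+1$ vertices. Its lowest and highest levels are described by the following theorem, where \emph{with high probability} means with probability tending to $1$ as $n\to\infty$.

\begin{theorem}[Theorems 1.1, 1.3 and 1.5 in \cite{FP18}]\label{thm:FP}
There is $c_0>0$ such that, for fixed $\eps\in(0,1/100]$ and $\gamma<1/2$, the following statements hold with high probability.
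\begin{enumerate}
\item[\emph{(a)}] $N_k=L_k$ for all $k\le\sqrt{c_0n/\log n}$.
\item[\emph{(b)}] $N_k\ge(1-2\eps)L_k$ for all $k<\eps^3n$.
\item[\emph{(c)}] $N_k=1$ for all $k\ge n-n^{\gamma}$.
\end{enumerate}
\end{theorem}

Frieze and Pegden point out that the behaviour in between is not understood~\cite[Section~3.1]{FP18}. Theorem~\ref{thm:FP} is silent on the levels from $10^{-6}n$ to $n-\sqrt n$, and it only places $\tend$ between $2^{cn}$ and $2^n$ for a small constant $c>0$. To our knowledge, these bounds have not been improved, and it was unknown whether the cluster occupies a vanishing fraction of the cube. We determine $\tend$ asymptotically, describe all the missing levels, and replace part~(c) by a limit law.

\subsection{Our results}
We treat in turn the size of the cluster, its profile, and the path in which it ends. Throughout, logarithms are natural and
\[
\kappa=(3\log 2)^{1/3}\approx1.276.
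\]

\subsection*{The size of the cluster}
Our main result shows that the density of the cluster tends to $0$ at a stretched exponential rate. Define
\[
t_*=\frac{\kappa}{\e}\sqrt{\frac2\pi}\;n^{1/6}\,2^n\exp\Big(-\frac{\kappa^2}{2}n^{1/3}\Big).
\]

\begin{theorem}\label{thm:size}
With probability $1-O(\e^{-n^{1/3}})$,
\[
\tend=\big(1+O(n^{-1/3})\big)\,t_*.
\]
The same estimate holds for $\E[\tend]$.
\end{theorem}

\subsection*{The profile of the cluster}
The cluster changes from dense to thin within $\kappa n^{2/3}$ levels. To describe this change, set
\[
x_k=\frac{2k-n}{\kappa n^{2/3}}\qquad\text{and}\qquad
\varphi(x)=\begin{cases}1&\text{if }x\le-1,\\ (1-x)^2(2+x)/4&\text{if }-1\le x\le1,\\ 0&\text{if }x\ge1.\end{cases}
\]

\begin{theorem}\label{thm:profile}
With high probability, simultaneously for all $0\le k\le n$,
\[
\log N_k=\varphi(x_k)\log L_k+O(n^{2/3}).
\]
\end{theorem}

In particular, since $\varphi(0)=1/2$, the middle level contains $2^{n/2+O(n^{2/3})}$ occupied vertices. More can be said on either side of the window.

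\begin{theorem}\label{thm:sides}
\leavevmode
\begin{enumerate}
\item[\emph{(i)}] With high probability, for all $k\le(n-\kappa n^{2/3})/2$,
\[
N_k\ge\frac14\exp\Big(-\frac{4n}{n-2k}\Big)L_k.
\]
\item[\emph{(ii)}] For every $\delta>0$, there are $c,C>0$ such that $\Prob(N_k\ge s)\le C\e^{-cs}$ for all large $n$, all $k\ge(1/2+\delta)n$ and all $s\ge1$.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (i) shows that every level up to $(1/2-\delta)n$ has density bounded away from $0$, which Theorem~\ref{thm:FP}(b) gives up to level $10^{-6}n$ (with a better constant). By part~(ii), the levels above $(1/2+\delta)n$ together hold only $O(n)$ particles in expectation.
\end{remark}

We do not identify the densities in the lower half of the cube.

\begin{question}
For $x\in(0,1/2)$, does $N_{\lfloor xn\rfloor}/L_{\lfloor xn\rfloor}$ converge in probability to a constant?
\end{question}

\subsection*{The isolated path}
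Let $\Lambda$ be the largest $\ell\le n$ such that $N_k=1$ for all $k>n-\ell$. The top $\Lambda$ levels of the cluster form a path ending at $\mathbf 1$.

\begin{theorem}\label{thm:path}
For every $x>0$,
\[
\lim_{n\to\infty}\Prob\big(\Lambda\ge x\sqrt n\big)=\e^{-x^2/2}.
\]
\end{theorem}

Thus Theorem~\ref{thm:FP}(c) holds with any $o(\sqrt n)$ in place of $n^\gamma$, and this is best possible.

\subsection{Outline of the proof ideas}
Our starting point is the work of Lichev, Linker, Lodewijks and Mitsche~\cite{LLLM26} on the depth-weighted trees introduced in~\cite{LMW20}. In such a tree, a vertex on depth $k$ produces children at rate $f(k)$. The authors of~\cite{LLLM26} record only the number of vertices on each depth, which gives a chain of Cox processes, each driven by the previous one. For exponentially growing $f$, their key observation is that a large accumulation on one depth is self-defeating. Unless the previous depth is even larger, the accumulation takes time to form, and during this time it sets off much faster growth further up. They also bound the time until explosion by a sum of independent exponential variables, one for each depth.

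We carry these ideas over to DLA with $f(k)=1/L_k$. This weight decreases in the lower half of the cube and grows exponentially in the upper half. The obstacle is \emph{screening}: a particle heading for an occupied vertex may be caught higher up. The level sizes therefore do not form a Markov process, and the Cox chain bounds them only from above.

Our substitute for a lower bound is Proposition~\ref{prop:climb}. Consider a \emph{climber} who needs an exponential time of mean $L_j$ to pass from level $j$ to level $j+1$. We show that a cluster with $s$ vertices reaches $\mathbf 1$ essentially no later than the fastest of $s$ independent climbers, whatever its geometry. The reason is that a screened particle lands higher than it otherwise would, and summation by parts turns this fact into a supermartingale.

Theorem~\ref{thm:size} follows because this bound matches the first moment of the Cox chain. A climber crosses the $m$ central levels at the pace which is typical of the outermost of them with probability roughly $\exp(-m^3/(3n))$. There are $2^{n-o(n)}$ climbers, so one of them succeeds when $m^3/(3n)=n\log2$, that is, when $m=\kappa n^{2/3}$.

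For Theorems~\ref{thm:profile} and~\ref{thm:sides}, we show that a level which is too small would prevent the process from finishing on time. In the upper half, we combine the accumulation argument of~\cite[Section~4]{LLLM26} with Proposition~\ref{prop:climb} to show that no level is too large. Once these levels are known to be small, Theorem~\ref{thm:path} reduces to a computation as in the birthday problem.

\medskip
\noindent\textbf{Structure of the paper.} Section~\ref{sec:prelim} contains binomial estimates and the continuous-time model. Theorem~\ref{thm:size} is proved in Section~\ref{sec:size}, Theorems~\ref{thm:profile} and~\ref{thm:sides} in Section~\ref{sec:profile}, and Theorem~\ref{thm:path} in Section~\ref{sec:path}.

\section{Preliminaries}\label{sec:prelim}

\subsection{General notation and binomial estimates}
We always assume that $n$ is large. Unless stated otherwise, $c$, $C$ and the constants implicit in $O(\cdot)$ are positive and absolute, and they may change from line to line. The central window of levels is described by
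\[
a=\Big\lfloor\frac{n-\kappa n^{2/3}}2\Big\rfloor,\qquad b=n-a,\qquad m=b-a.
\]
Thus $m=\kappa n^{2/3}+O(1)$ and $m\ge\kappa n^{2/3}\ge n^{2/3}$. We also write
\[
V_k=\sum_{j=0}^kL_j\qquad\text{and, for $a\le k\le b$,}\qquad D_k=\sum_{j=a}^{k-1}\log\frac{L_j}{L_a}.
\]

\begin{lemma}\label{lem:binom}
The following estimates hold.
\begin{enumerate}
\item[\emph{(i)}] $t_*=(1+O(n^{-1/3}))\,mL_a/\e$, and $\log L_k=n\log2+O(n^{1/3})$ for $a\le k\le b$.
\item[\emph{(ii)}] $D_k=(1-\varphi(x_k))\,n\log2+O(n^{1/3})$ for $a\le k\le b$.
\item[\emph{(iii)}] $\sum_{j=a}^{b-1}L_a/L_j=O(n^{1/3})$.
\item[\emph{(iv)}] $V_k\le nL_k/(n-2k)$ for $k<n/2$. In particular, $V_a\le n^{1/3}L_a$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Stirling's formula, uniformly for $|j-n/2|\le n^{2/3}$,
\[
L_j=\sqrt{\frac2{\pi n}}\;2^n\exp\Big(-\frac{2(j-n/2)^2}n+O(n^{-1/3})\Big).
\]
Since $m^2/(2n)=\kappa^2n^{1/3}/2+O(n^{-1/3})$, this gives (i). It also gives
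\begin{equation}\label{eq:parabola}
\log\frac{L_j}{L_a}=\frac2n(j-a)(b-j)+O(n^{-1/3})\qquad\text{for }a\le j\le b.
\end{equation}
The main term is unimodal in $j$ and is $O(n^{1/3})$. Comparing its sum with an integral, we obtain
\[
D_k=\frac{m^3}{4n}\int_{-1}^{(2k-n)/m}(1-u^2)\,\mathrm du+O(n^{1/3})
=\frac{m^3}{3n}\Big(1-\varphi\Big(\frac{2k-n}m\Big)\Big)+O(n^{1/3}).
\]
Now (ii) follows, because $m^3/(3n)=n\log2+O(n^{1/3})$, $(2k-n)/m=x_k+O(n^{-2/3})$ and $\varphi$ is Lipschitz. The main term in~\eqref{eq:parabola} is at least $n^{-1/3}\min\{j-a,b-j\}$, which gives (iii). Finally, $L_{j-1}/L_j\le k/(n-k)$ for $1\le j\le k$, and summing a geometric series gives (iv).
\end{proof}

\subsection{Continuous embedding}
From now on, the particles arrive at the jump times of a Poisson process $(\xi(t))_{t\ge0}$ of rate $1$. Let $\tau$ be the time at which $\mathbf 1$ becomes occupied, so that $\tend=\xi(\tau)$. Let $N_k(t)$ be the number of occupied vertices on level $k$ at time $t$. The cluster is frozen after $\tau$, so $N_k(t)=N_k$ for $t\ge\tau$. Every new vertex lies directly above an occupied one, so the levels are reached in increasing order.

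Suppose that $t<\tau$, and let $Y$ be the level on which a particle arriving at time $t$ would land. Write $\Prob_t$ and $\E_t$ for probability and expectation given the current cluster. The path of the particle meets level $k$ in a uniformly random vertex. If this vertex is occupied, then $Y\ge k+1$, and it must be occupied if $Y=k+1$. Hence
\begin{equation}\label{eq:rates}
\Prob_t(Y=k+1)\le\frac{N_k(t)}{L_k}\le\Prob_t(Y\ge k+1)\qquad\text{for }0\le k<n.
\end{equation}
Inequalities of this kind were already used in~\cite[Section~3.1]{FP18}. The first one says that $N_{k+1}(\cdot)$ jumps at rate at most $N_k(\cdot)/L_k$, which is its rate in the Cox chain of~\cite{LLLM26} with $f(k)=1/L_k$. For $0\le k<l\le n$, define
\[
\Pi_{k,l}(T)=\frac{T^{l-k}}{(l-k)!}\prod_{j=k}^{l-1}\frac1{L_j}.
\]
The next lemma is the first moment computation of~\cite[Lemma~3.1]{LLLM26}, started from a level whose size is capped.

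\begin{lemma}\label{lem:first}
For all $0\le k<l\le n$ and $Q,R,T>0$,
\[
\Prob\big(N_k(T)\le Q,\ N_l(T)\ge R\big)\le\frac QR\,\Pi_{k,l}(T).
\]
\end{lemma}

\begin{proof}
Let $\sigma$ be the first time at which $N_k(\cdot)>Q$, and set $g_j(t)=\E[N_j(\min\{t,\sigma\})]$. By~\eqref{eq:rates},
\[
g_{k+1}(t)\le\frac{Qt}{L_k}\qquad\text{and}\qquad g_{j+1}(t)\le\frac1{L_j}\int_0^tg_j(u)\,\mathrm du\quad\text{for }k<j<n.
\]
By induction, $g_l(T)\le Q\,\Pi_{k,l}(T)$. On the event $N_k(T)\le Q$ we have $\sigma>T$, so Markov's inequality completes the proof.
\end{proof}

\section{The size of the cluster}\label{sec:size}

Let $E_0,E_1,\ldots$ be independent exponential random variables of mean $1$. For $0\le k\le n$, define
\[
S_k=\sum_{j=k}^{n-1}L_jE_j,
\]
the time that a climber needs to get from level $k$ to level $n$. A single sum of this form bounds the explosion time of a depth-weighted tree in~\cite[Section~5]{LLLM26}. The following proposition lets us use one such sum for every occupied vertex.

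\begin{proposition}\label{prop:climb}
Start the process from any set of occupied vertices which contains $\mathbf 0$ and has at least $s$ vertices on levels $r$ and higher. Then, for all $\eta,T>0$,
\[
\Prob(\tau>T)\le\exp\big(-\eta s\,\Prob(S_r\le\e^{-\eta}T)\big).
\]
\end{proposition}

We first deduce Theorem~\ref{thm:size}, for which we need one more estimate.

\begin{lemma}\label{lem:window}
Uniformly for $\alpha\in(0,2]$, both $\Pi_{a,b}(\alpha t_*)$ and $\Prob(S_a-S_b\le\alpha t_*)$ are of the form
\[
\alpha^m\,2^{-n}\,\e^{O(n^{1/3})}.
\]
\end{lemma}

\begin{proof}
Set $T=\alpha t_*$. By Lemma~\ref{lem:binom}(i),
\[
\Pi_{a,b}(T)=\alpha^m\,\frac{(m/\e)^m}{m!}\,\e^{-D_b+O(n^{1/3})}.
\]
The fraction is $\e^{O(\log n)}$, and $D_b=n\log2+O(n^{1/3})$ by Lemma~\ref{lem:binom}(ii). This proves the first claim.

For the second, let $(U_a,\ldots,U_{b-1})$ be uniform on the simplex $\{u_j\ge0,\ \sum_ju_j\le T\}$, whose volume is $T^m/m!$. Integrating the joint density of the variables $L_jE_j$ over this simplex gives
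\[
\Prob(S_a-S_b\le T)=\Pi_{a,b}(T)\;\E\Big[\exp\Big(-\sum_{j=a}^{b-1}\frac{U_j}{L_j}\Big)\Big].
\]
The expectation is at most $1$. Since $\E[U_j]=T/(m+1)\le L_a$, Jensen's inequality and Lemma~\ref{lem:binom}(iii) show that it is at least $\e^{-Cn^{1/3}}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:size} assuming Proposition~\ref{prop:climb}]
Let $A$ be a large constant. The constants denoted by $C$ below do not depend on $A$.

\smallskip
\noindent\textbf{Lower bound.} Set $t_-=(1-An^{-1/3})t_*$. We apply Lemma~\ref{lem:first} with $k=a$, $l=b$, $Q=L_a\le2^n$ and $R=1$. By Lemma~\ref{lem:window} and $m\ge n^{2/3}$,
\begin{equation}\label{eq:early}
\Prob(\tau\le t_-)\le\Prob\big(N_b(t_-)\ge1\big)\le(1-An^{-1/3})^m\,\e^{Cn^{1/3}}\le\e^{-n^{1/3}},
\end{equation}
provided that $A$ is large enough.

\smallskip
\noindent\textbf{Upper bound.} Set
\[
\eta=n^{-1/3},\qquad\alpha=1+An^{-1/3},\qquad T=\e^{\eta}\big(\alpha t_*+4n^{1/3}L_a\big),\qquad t_+=2L_a+T.
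\]
As $L_a=O(n^{-2/3}t_*)$, we have $t_+=(1+O(n^{-1/3}))t_*$. The variable $S_0-(S_a-S_b)$ is independent of $S_a-S_b$ and has mean at most $2V_a\le2n^{1/3}L_a$. It is therefore at most $4n^{1/3}L_a$ with probability at least $1/2$. Lemmas~\ref{lem:window} and~\ref{lem:binom}(i) now give
\[
\eta L_a\,\Prob(S_0\le\e^{-\eta}T)\ge\frac{\eta L_a}2\,\Prob(S_a-S_b\le\alpha t_*)\ge\alpha^m\,\e^{-Cn^{1/3}}\ge\e^{n^{1/3}},
\]
again for $A$ large enough.

By Chebyshev's inequality, $\xi(2L_a)\ge L_a$ except with probability at most $2/L_a$. On this event, at time $2L_a$ the process has either finished or has at least $L_a$ occupied vertices. We apply the Markov property at that time, and Proposition~\ref{prop:climb} with $r=0$ and $s=L_a$, to obtain
\begin{equation}\label{eq:late}
\Prob(\tau>t_+)\le\frac2{L_a}+\exp\big(-\e^{n^{1/3}}\big)=O(2^{-n/2}).
\end{equation}

\smallskip
It remains to return to discrete time. By Chebyshev's inequality, $|\xi(t_\pm)-t_\pm|\le n^{-1/3}t_\pm$ except with probability $O(2^{-n/2})$. As $\tend=\xi(\tau)$, the first assertion follows from~\eqref{eq:early} and~\eqref{eq:late}, and it implies the lower bound on $\E[\tend]$. The upper bound on $\tend$ fails with probability $O(2^{-n/2})$, and $\tend\le2^n$ always. The failure therefore contributes $O(2^{n/2})$ to $\E[\tend]$, which is negligible.
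\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:climb}]
We may assume that $\mathbf 1$ is not occupied initially. For $0\le t\le T$, define
\[
q_k(t)=\Prob\big(\e^{\eta}S_k\le T-t\big)\qquad\text{and}\qquad Z_t=\sum_{k=0}^nN_k(t)\,q_k(t).
\]
Then $0\le q_0(t)\le\cdots\le q_n(t)=1$. The variable $\e^\eta S_k$ is the time at which a pure birth chain started from $k$, with rate $\e^{-\eta}/L_j$ in state $j$, reaches $n$. Its backward equation reads
\begin{equation}\label{eq:backward}
q_k'(t)=-\frac{\e^{-\eta}}{L_k}\big(q_{k+1}(t)-q_k(t)\big)\qquad\text{for }k<n.
\end{equation}

Fix $t<\min\{\tau,T\}$ and put $\psi_k=1-\exp(-\eta q_k(t))$. Since $q_k(t)\le q_{k+1}(t)\le1$, we have
\[
\psi_{k+1}-\psi_k\ge\eta\,\e^{-\eta}\big(q_{k+1}(t)-q_k(t)\big)\ge0.
\]
Summation by parts, the second inequality in~\eqref{eq:rates}, and~\eqref{eq:backward} yield
\begin{align*}
\E_t[\psi_Y]&=\psi_0+\sum_{k<n}(\psi_{k+1}-\psi_k)\,\Prob_t(Y\ge k+1)\\
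&\ge\eta\,\e^{-\eta}\sum_{k<n}\big(q_{k+1}(t)-q_k(t)\big)\frac{N_k(t)}{L_k}=-\eta\sum_{k<n}N_k(t)\,q_k'(t).
\end{align*}
A particle which lands on level $Y$ multiplies $\e^{-\eta Z_t}$ by $1-\psi_Y$, and particles arrive at rate $1$. Before time $\tau$, the drift of $\e^{-\eta Z_t}$ is therefore
\[
\e^{-\eta Z_t}\Big(-\eta\sum_{k<n}N_k(t)\,q_k'(t)-\E_t[\psi_Y]\Big)\le0.
\]
The cluster is a Markov chain on a finite state space, so Dynkin's formula shows that $\exp(-\eta Z_{\min\{t,\tau\}})$ is a supermartingale on $[0,T]$. Moreover, $q_k(T)=0$ for $k<n$, so $Z_T=0$ on the event $\tau>T$. Hence
\[
\Prob(\tau>T)\le\E\big[\exp(-\eta Z_{\min\{T,\tau\}})\big]\le\e^{-\eta Z_0}\le\e^{-\eta s\,q_r(0)},
\]
which is the claimed bound.
\end{proof}

\section{The profile of the cluster}\label{sec:profile}

We first prove the two parts of Theorem~\ref{thm:sides} and then turn to Theorem~\ref{thm:profile}.

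\subsection{Lower levels}
The levels up to $k$ have room for only $V_k$ particles, so many particles must soon land above level $k$. We show that they cannot do so while level $k$ is sparse.

Recall that in a Yule process of rate $\lambda$, the progeny of one individual at time $T$ (itself included) is geometric with mean $\e^{\lambda T}$; see~\cite[Section~2.5]{Nor98}. Started from $Q$ individuals, the process thus has mean $Q\e^{\lambda T}$ and variance at most $Q\e^{2\lambda T}$. By Chebyshev's inequality, it reaches twice its mean with probability at most $1/Q$.

\begin{proof}[Proof of Theorem~\ref{thm:sides}(i)]
The case $k=0$ is trivial. For $1\le k\le a$, set
\[
T_k=4V_k\qquad\text{and}\qquad Q_k=\Big\lfloor\frac14L_k\,\e^{-T_k/L_k}\Big\rfloor.
\]
By Lemma~\ref{lem:binom}(iv), $T_k/L_k\le4n/(n-2k)$, so it suffices to show that with high probability $N_k>Q_k$ for all such $k$. The same bound gives $Q_k\ge cL_k$ for $k\le n/4$ and $Q_k\ge\e^{cn}$ for $n/4<k\le a$. Hence $\sum_{k=1}^a1/Q_k=O(1/n)$.

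Fix $k$. Let $X(t)$ be the number of occupied vertices above level $k$ at time $t$, and let $\sigma_k$ be the first time at which $N_k(\cdot)>Q_k$ or $N_b(\cdot)\ge1$. We have $L_j\ge L_k$ for $k\le j<b$. By~\eqref{eq:rates}, before time $\sigma_k$ the process $X$ therefore jumps at rate at most
\[
\sum_{j=k}^{b-1}\frac{N_j(t)}{L_j}\le\frac{Q_k+X(t)}{L_k}.
\]
So $Q_k+X(\min\{t,\sigma_k\})$ is stochastically dominated by a Yule process of rate $1/L_k$ started from $Q_k$ individuals. At time $T_k$, the latter has mean at most $L_k/4$. Consequently,
\[
\Prob\big(\sigma_k>T_k,\ X(T_k)\ge L_k\big)\le1/Q_k.
\]
On the other hand, $\xi(T_k)\ge2V_k$ except with probability at most $1/V_k$. If this holds and $\sigma_k>T_k$, then the process has not finished by time $T_k$, and $X(T_k)\ge V_k\ge L_k$. We conclude that $\Prob(\sigma_k>T_k)\le2/Q_k$.

With high probability, we thus have $\sigma_k\le T_k$ for all $1\le k\le a$. Since $T_k\le4n^{1/3}L_a\le t_-$, inequality~\eqref{eq:early} shows that with high probability level $b$ is empty at all these times. In that case, $N_k>Q_k$ for all $1\le k\le a$.
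\end{proof}

\subsection{Upper levels}
The next proposition is our analogue of the bound on accumulations in~\cite[Section~4]{LLLM26}. If level $r-1$ is not much larger than level $r$, then level $r$ needs a time of order $L_{r-1}$ to double. A large level $r$ ends the process sooner than that.

\begin{proposition}\label{prop:accum}
Let $n/2<r\le n$ and $\eps=(2r-n)/n$. For every integer $s\ge1$ and every $K\ge1$,
\[
\Prob\big(N_r\ge2s,\ N_{r-1}\le Ks\big)\le2\e^{-ps},\qquad\text{where}\qquad p=\exp\Big(-\frac C\eps\log^2\frac{2K}\eps\Big).
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:sides}(ii) assuming Proposition~\ref{prop:accum}]
In this proof, constants may depend on $\delta$. Set $J=\lceil2^{4/\delta}\rceil$ and $I=\lfloor\delta n/2\rfloor$, so that $J^I\ge2^n$. Let $k\ge(1/2+\delta)n$, and suppose that $N_k\ge2s$ for an integer $s\ge1$. Since $N_{k-I}<2sJ^I$, there is $0\le i<I$ such that
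\[
N_{k-i}\ge2sJ^i\qquad\text{and}\qquad N_{k-i-1}<2sJ^{i+1}.
\]
We apply Proposition~\ref{prop:accum} with $r=k-i$, with $K=2J$, and with $sJ^i$ in place of $s$. Here $\eps\ge\delta$, so $p\ge c$. A union bound gives
\[
\Prob(N_k\ge2s)\le\sum_{i\ge0}2\exp(-csJ^i)\le C\e^{-cs},
\]
and the claim follows after adjusting the constants.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:accum}]
As $N_n=1$, we may assume that $r<n$. Let $\sigma$ be the first time at which $N_r(\cdot)=s$, and set $T=L_{r-1}/(4K)$. On the event in the statement, $\sigma$ is finite, and either $\tau>\sigma+T$, or level $r$ receives $s$ particles during $(\sigma,\sigma+T]$ while $N_{r-1}(\cdot)\le Ks$.

As long as $N_{r-1}(\cdot)\le Ks$, level $r$ grows at rate at most $Ks/L_{r-1}$. The second possibility therefore has probability at most
\[
\Prob\big(\mathrm{Poisson}(s/4)\ge s\big)\le\e^{-s/4}(\e/4)^s\le\e^{-s/2}.
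\]
By the strong Markov property at $\sigma$ and Proposition~\ref{prop:climb} with $\eta=1$, the first possibility has probability at most $\exp(-s\,\Prob(S_r\le T/\e))$. We may choose $C$ so that $p\le1/2$, so it remains to show that $\Prob(S_r\le T/\e)\ge p$.

We have $L_r\le L_{r-1}$ and, for $j\ge r$,
\[
\frac{L_{j+1}}{L_j}\le\frac{n-r}r=\frac{1-\eps}{1+\eps}\le\e^{-2\eps}.
\]
Set $\beta=\eps/(8\e K)$ and $u_i=\beta\e^{\eps i}$. If $E_{r+i}\le u_i$ for all $i\ge0$, then
\[
S_r\le\beta L_{r-1}\sum_{i\ge0}\e^{-\eps i}\le\frac{2\beta L_{r-1}}\eps=\frac T\e.
\]
Hence $\Prob(S_r\le T/\e)\ge\prod_{i\ge0}(1-\e^{-u_i})$. At most $1+\eps^{-1}\log(1/\beta)$ indices satisfy $u_i\le1$, and each of them contributes a factor of at least $\beta/2$. The remaining values $u_i$ are at least $1,1+\eps,1+2\eps,\ldots$ in this order. Since $1-\e^{-u}\ge\exp(-2\e^{-u})$ for $u\ge1$, together they contribute at least $\e^{-C/\eps}$. As $\log(2/\beta)\le C\log(2K/\eps)$, the product is at least $p$.
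\end{proof}

\subsection{Middle levels}
Inside the window we use Lemma~\ref{lem:first} twice. Level $k$ cannot be too large, because it is fed from level $a$. It cannot be too small, because it has to feed level $b$ before the process ends.

\begin{proof}[Proof of Theorem~\ref{thm:profile}]
For $k\le a$ we have $\varphi(x_k)=1$, and Theorem~\ref{thm:sides}(i) shows that with high probability $\log N_k=\log L_k+O(n^{1/3})$ for all such $k$.

Next, consider $a<k\le b$ and set $T=2t_*$. By~\eqref{eq:late}, $\tau\le T$ with high probability, and by Lemma~\ref{lem:binom}(i), $T/L_a\le m$. For all $a\le j<l\le b$, we therefore have
\[
\Pi_{j,l}(T)=\frac{(T/L_a)^{l-j}}{(l-j)!}\,\e^{D_j-D_l}\le\e^{m+D_j-D_l}.
\]
Lemma~\ref{lem:first} for the levels $a$ and $k$, with $Q=L_a\le2^n$, gives
\[
\Prob\big(\tau\le T,\ N_k\ge n^2\,2^n\,\e^{m-D_k}\big)\le n^{-2}.
\]
For $k<b$, the same lemma for the levels $k$ and $b$, with $R=1$, gives
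\[
\Prob\big(\tau\le T,\ N_k\le n^{-2}\,\e^{D_b-D_k-m}\big)\le n^{-2}.
\]
This also holds for $k=b$, since $N_b\ge1$. By Lemma~\ref{lem:binom}(i)--(ii), both $n\log2-D_k$ and $D_b-D_k$ equal $\varphi(x_k)\log L_k+O(n^{1/3})$. As $m=O(n^{2/3})$, a union bound proves the theorem for $a<k\le b$.

Finally, $\varphi(x_k)=0$ and $N_k\ge1$ for all $k\ge b$. We have just shown that, for a large constant $A$ and $s=\lceil\exp(An^{2/3})\rceil$, with high probability $N_b<2s$. If this holds and some level above $b$ has at least $2s$ occupied vertices, then the lowest such level $r$ satisfies $N_r\ge2s$ and $N_{r-1}\le2s$. We apply Proposition~\ref{prop:accum} with $K=2$. Here $\eps\ge m/n\ge n^{-1/3}$, so $p\ge\exp(-Cn^{1/3}\log^2n)$. The probability that such a level exists is thus at most $2n\e^{-ps}=o(1)$, which completes the proof.
\end{proof}

\section{The isolated path}\label{sec:path}

Near the top of the cube, the ratio $L_h/L_{h-1}=(n-h+1)/h$ is small. This corresponds to the super-exponential regime of~\cite[Section~5]{LLLM26}, and as there, the ratio is approximately the probability that level $h$ receives a second particle.

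\begin{proof}[Proof of Theorem~\ref{thm:path}]
Set $\ell=\lceil x\sqrt n\rceil$ and $k=n-\ell+1$. Constants in this proof may depend on $x$. For $k\le h<n$, say that the cluster is \emph{in state $h$} if each of the levels $k,\ldots,h$ contains exactly one occupied vertex and all higher levels are empty. The cluster enters state $k$ when it first reaches level $k$.

In state $h$, a particle \emph{advances} if it lands on level $h+1$, and it \emph{spoils} if it lands on one of the levels $k,\ldots,h$. Other particles do not change the state. Then $\Lambda\ge\ell$ if and only if each of the states $k,\ldots,n-1$ is left by an advancing particle. In state $h$, every particle advances with probability exactly $1/L_h$.

\smallskip
\noindent\textbf{Upper bound.} Suppose that the cluster is in state $h>k$, and let $v$ be the occupied vertex on level $h-1$. Exactly one of its $n-h+1$ upper neighbours is occupied. A particle whose path reaches $v$ through any of the others spoils. This happens with probability
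\[
\frac1{L_{h-1}}\cdot\frac{n-h}{n-h+1}=\frac1{L_h}\cdot\frac{n-h}h.
\]
Given the past, state $h$ is therefore left by an advancing particle with probability at most $(1+(n-h)/h)^{-1}=h/n$. Hence
\[
\Prob(\Lambda\ge\ell)\le\prod_{i=1}^{\ell-2}\Big(1-\frac in\Big)=\e^{-x^2/2}+o(1).
\]

\smallskip
\noindent\textbf{Lower bound.} Set $\rho=\ell/k=O(n^{-1/2})$, so that $L_j/L_{j-1}\le\rho$ for all $j\ge k$. Suppose that the cluster is in state $h$ and that level $k-1$ contains at most $n^{1/4}$ occupied vertices. By~\eqref{eq:rates}, a particle then spoils with probability at most
\[
\frac{n^{1/4}}{L_{k-1}}+\sum_{j=k}^{h-1}\frac1{L_j}\le\frac{\theta_h}{L_h},\qquad\text{where}\qquad\theta_h=n^{1/4}\rho^{h-k+1}+\frac{n-h+1}h+2\rho^2.
\]
Stop observing the process as soon as $N_{k-1}(\cdot)$ exceeds $n^{1/4}$. Given the past at the time when state $h$ is entered, the probability that we observe a spoiling particle in this state is at most $\theta_h/(1+\theta_h)$. It follows that
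\[
\Prob\big(\Lambda\ge\ell\ \text{ or }\ N_{k-1}>n^{1/4}\big)\ge\prod_{h=k}^{n-1}\frac1{1+\theta_h}\ge\exp\Big(-\sum_{h=k}^{n-1}\theta_h\Big).
\]
The sum equals $(1+o(1))\ell^2/(2n)+O(n^{1/4}\rho+\ell\rho^2)=x^2/2+o(1)$. By Theorem~\ref{thm:sides}(ii), $\Prob(N_{k-1}>n^{1/4})=o(1)$. Therefore $\Prob(\Lambda\ge\ell)\ge\e^{-x^2/2}-o(1)$, as required.
\end{proof}

\end{document}
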